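\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A case-free proof of Ryser's conjecture at $(4,2)$]
{A case-free proof of Ryser's conjecture for four-partite hypergraphs with matching number two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that a $4$-partite $4$-uniform hypergraph without three pairwise disjoint edges can be covered by six vertices.  This case of Ryser's conjecture was claimed by Tuza in 1979 and proved by White in 2026.  White's proof rests on two separate case analyses.  We replace both by one simple consequence of K\H{o}nig's theorem, applied twice.  No other result is used.
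\end{abstract}

\maketitle

%------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------

For a finite hypergraph $H$, let $\nu(H)$ be the largest number of pairwise disjoint edges, and let $\tau(H)$ be the smallest size of a \emph{cover}, a set of vertices meeting every edge.  Ryser conjectured that
\begin{equation}\label{eq:ryser}
  \tau(H)\le (r-1)\,\nu(H)
\end{equation}
whenever $H$ is $r$-partite and $r$-uniform.  For $r=2$ this is K\H{o}nig's theorem~\cite{Konig}: \emph{every finite bipartite graph has $\tau=\nu$}.  Aharoni~\cite{Aharoni} proved~\eqref{eq:ryser} for $r=3$.  For \emph{intersecting} hypergraphs, those with $\nu=1$, it holds up to $r=5$ by work of Gy\'arf\'as~\cite{Gyarfas} and Tuza~\cite{Tuza79}.  Haxell and Scott~\cite{HS} obtained $\tau\le(r-\varepsilon)\nu$ for $r=4,5$ and a fixed $\varepsilon>0$.  Counterexamples for certain large $r$ have recently been announced~\cite{OpenAI}.

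Tuza~\cite{Tuza79} stated the case $(r,\nu)=(4,2)$ without proof; see DeBiasio, Kamel, McCourt, and Sheats~\cite[\S3]{DKMS}.  White~\cite{White} supplied a proof, which is the only earlier one we know.

\begin{theorem}[White]\label{thm:main}
If $H$ is $4$-partite and $4$-uniform and $\nu(H)\le 2$, then $\tau(H)\le 6$.
\end{theorem}

White first proves a projection lemma for intersecting families, with two cases according to a multiplicity pattern.  He then constructs a cover of $H$ in three further cases.  We keep his starting point, seven edges that are disjoint on two of the parts, and show that a single statement (Lemma~\ref{lem:sep}) does the work of all five cases.  Applied to $H$, it selects one edge.  Applied to the edges disjoint from that one, it yields the other two edges of a matching of size three.

%------------------------------------------------------------------
\section{Two lemmas}
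%------------------------------------------------------------------

We identify a hypergraph with its set of edges.  From now on, each edge consists of one vertex from each of the disjoint sets $V_1,V_2,V_3,V_4$.  As in~\cite{White}, the \emph{base} of an edge is its pair of vertices in $V_1\cup V_2$, and its \emph{label} is its pair of vertices in $V_3\cup V_4$.

\begin{lemma}\label{lem:konig}
If $\tau(F)\ge t$, then $F$ has $t$ edges with pairwise disjoint bases.  It also has $t$ edges with pairwise disjoint labels.
\end{lemma}

\begin{proof}
The bases form a bipartite graph, and every cover of this graph covers $F$.  By K\H{o}nig's theorem the graph has a matching of size $t$.  The same applies to the labels.
\end{proof}

\begin{lemma}[Separation lemma]\label{lem:sep}
Let $\nu(F)\le k$ and $\tau(F)\ge k+s$, and let $M\subseteq F$ be a set of edges with pairwise disjoint bases.  Then $F$ has $s$ edges with pairwise disjoint labels such that each member of $M$ meets at most one of these $s$ labels.
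\end{lemma}

\begin{proof}
Members of $M$ with disjoint labels are disjoint edges, so the labels of $M$ contain no matching of size $k+1$.  By K\H{o}nig's theorem, some set $T$ of at most $k$ vertices meets all these labels.  The edges of $F$ that avoid $T$ have cover number at least $s$, so by Lemma~\ref{lem:konig} we can choose $s$ of them with pairwise disjoint labels.  The label of a member of $M$ has at most one vertex outside $T$, and such a vertex lies in at most one of the chosen labels.
\end{proof}

%------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:main}}
%------------------------------------------------------------------

Let $H$ be a counterexample, so that $\nu(H)\le2$ and $\tau(H)\ge7$.  By Lemma~\ref{lem:konig}, there is a set $M$ of seven edges with pairwise disjoint bases.

\smallskip\noindent
\textbf{Step 1: some edge misses four members of $M$.}
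Apply Lemma~\ref{lem:sep} to $H$ and $M$, with $k=2$ and $s=5$.  Each of the seven members of $M$ meets at most one of the five resulting labels.  As $7<2\cdot5$, one of the five edges, say $e$, has a label that meets at most one member of $M$.  Each of the two base vertices of $e$ lies in at most one member of $M$.  So $e$ meets at most three members in all, and there is a set $M'\subseteq M$ of four edges disjoint from $e$.

\smallskip\noindent
\textbf{Step 2: the edges missing $e$ cannot all intersect.}
Let $D\supseteq M'$ be the set of all edges of $H$ disjoint from $e$.  It is intersecting, because $\nu(H)\le2$.  Also $\tau(D)\ge3$, because a cover of $D$ together with the four vertices of $e$ covers $H$.

Apply Lemma~\ref{lem:sep} to $D$ and $M'$, with $k=1$ and $s=2$.  We obtain $f,g\in D$ with disjoint labels such that no member of $M'$ meets both labels.  Since $f$ and $g$ intersect, their bases share a vertex, and so contain at most three vertices between them.  The four members of $M'$ have pairwise disjoint bases, so some $m\in M'$ avoids these vertices.  But $m\in D$ meets both $f$ and $g$, and therefore meets both their labels, a contradiction. \qed

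%------------------------------------------------------------------
\section{Remarks}
%------------------------------------------------------------------

\begin{remark}[Sharpness]
The constant $6$ cannot be lowered.  The truncated projective plane of order $3$ is $4$-partite and intersecting with $\tau=3$ (see~\cite[\S1.3]{DKMS}), so two vertex-disjoint copies attain the bound.
\end{remark}

\begin{remark}[The intersecting case]
Step~2 shows that no intersecting family with $\tau\ge3$ has four edges with pairwise disjoint bases.  This is White's projection lemma~\cite[Lemma~2.2]{White}, with a new proof.  Together with Lemma~\ref{lem:konig} for $t=4$, it also gives Gy\'arf\'as's theorem that intersecting $4$-partite $4$-uniform hypergraphs have $\tau\le3$.
\end{remark}

\begin{remark}[What is borrowed and what is new]
Splitting the four parts into two pairs goes back to the intersecting case; see the account of Tuza's argument in~\cite[\S3]{DKMS}.  From~\cite{White} we take the seven edges $M$, the cover $T$ of their labels, the family $D$, and the idea that four disjoint bases in $D$ are impossible.  Lemma~\ref{lem:konig} is a standard use of K\H{o}nig's theorem and appears there as well.  The closest relative of our Step~1 is the weighted count in Case~3 of White's Step~5.

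The new point is Lemma~\ref{lem:sep} and its use at both levels of the argument.  White constructs covers by examining how often vertices repeat in the labels.  We instead choose a second family of edges, which avoids $T$ and has disjoint labels.  It then does not matter how $T$ is distributed between the parts or which vertices repeat, and each level ends with the pigeonhole principle.  White also quotes Gy\'arf\'as's theorem, but that use is inessential, so the real saving is the removal of the two case analyses.
\end{remark}

%------------------------------------------------------------------
\section{Methods}
%------------------------------------------------------------------

The argument was found and written by Claude (Anthropic), starting from the text of~\cite{White}.  It involves no computation and has not been machine-checked.

\end{document}
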